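\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\codim{\operatorname{codim}}

\begin{document}

\title[A spectral proof of the bound for $r_4(F^n)$]{Progressions of length 4 in finite field geometries: a short spectral proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite field of characteristic at least $5$, put $N = |F|^n$, and let $r_4(F^n)$ be the maximal size of a subset of $F^n$ free of four-term arithmetic progressions. Green and Tao showed that $r_4(F^n)/N$ decays at least as fast as a negative power of $\log N$. We give a short, self-contained proof of their theorem in the form
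\[ r_4(F^n) \ll N(\log_{|F|} N)^{-1/420}, \]
with an absolute implied constant. It uses Parseval's identity, the Cauchy--Schwarz inequality and the diagonalisation of a real symmetric matrix. It needs no quadratic factors and no sumset estimates, and no inverse theorem is quoted.
\end{abstract}

\maketitle

\section{Introduction}

For a finite abelian group $G$ of order $N$, let $r_k(G)$ be the maximal size of a subset of $G$ containing no progression $x, x+h, \dots, x+(k-1)h$ with $h \neq 0$. Szemer\'edi's theorem \cite{sz} says that $r_k(\Z/N\Z) = o_k(N)$. Our subject is the quantitative form of the corresponding statement for a vector space $G = F^n$ over a finite field.

For $k=3$ and a fixed field of odd order, Meshulam \cite{mesh} saved a factor of $\log N$, and Ellenberg and Gijswijt \cite{eg} a power of $N$. For $k = 4$ the known bounds descend from the quadratic Fourier analysis of Gowers \cite{gowers}. Green and Tao saved a power of $\log\log N$ in \cite{gt-u3}, and in \cite{gt-1} they stated the following theorem with $c = 2^{-21}$.

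\begin{theorem}\label{main}
Let $F$ be a finite field whose characteristic is not $2$ or $3$, let $n \geq 1$, and put $N := |F|^n$. Then
\[ r_4(F^n) \ll N (\log_{|F|} N)^{-c} \]
with $c = 1/420$ and an absolute implied constant.
\end{theorem}

They later found a gap in the argument of \cite{gt-1}, and gave a different and shorter proof in \cite{gt-1a}, with $c = 2^{-22}$ and a constant depending on $F$. In the integers a bound of the same shape is proved in \cite{gt-3}, and the recent preprint \cite{openai} announces much stronger bounds there, for every $k$, by far heavier methods.

The proof in \cite{gt-1a} is the simplest that we know of. It starts from the inverse theorem for the $U^3$ norm \cite{gt-u3}, which rests on the Balog--Szemer\'edi--Gowers theorem, Pl\"unnecke's inequalities, Bogolyubov's lemma and a symmetry argument. (The stronger inverse theorem of \cite{ggmt} rests on the proof of Marton's conjecture.) The inverse theorem is iterated, in alternation with a rank reduction procedure, to approximate the set locally by a function on a quadratic factor of high rank. Progressions on that factor are then counted using Gauss sums.

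In this paper we do without these ingredients, and prove everything that we use. As in \cite{gt-1a}, Theorem \ref{main} is deduced from a counting statement. For an affine subspace $W$ with direction space $\dot W := W - W$, write
\[ \Lambda_W(f) := \E_{x \in W,\, h \in \dot W} f(x) f(x+h) f(x+2h) f(x+3h). \]

\begin{theorem}[Many progressions in a large subspace]\label{count}
Let $p \geq 5$ be prime, let $f : \F_p^n \to [0,1]$ have mean $\alpha$, and let $0 < \gamma \leq 1$. Then some affine subspace $W$ of codimension at most $3\gamma^{-105}$ satisfies $\Lambda_W(f) \geq \alpha^4 - C\gamma$, where $C$ is an absolute constant.
\end{theorem}

\noindent\textit{Remark.} This contains \cite[Theorem 1.1]{gt-1a}, where the codimension is $O_p(\gamma^{-2^{20}})$. We have not tried to optimise the exponents.

\medskip

Here is the plan. We have $\Lambda_G(f) = \langle T_f f, f\rangle$ for the symmetric operator
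\begin{equation}\label{T-def}
T_f u(x) := \E_h f(x+h) f(x+2h) u(x+3h).
\end{equation}
We first pass to an affine subspace on which the local $U^1$ and $U^3$ norms of $f$ cannot be increased appreciably by slicing into parallel hyperplanes. We call $f$ \emph{regular} there. Theorem \ref{count} then follows from the fact that \emph{if $f$ is regular then $T_f$ is almost positive semidefinite}. To prove this fact we show that an eigenfunction with a substantially negative eigenvalue would correlate with a quadratic phase that is nearly an eigenfunction with a non-negative eigenvalue. For a symmetric operator this is impossible. The quadratic phase comes from an inverse theorem for regular functions, and the main saving is that this has a direct proof: one averaging argument reduces it to a linearity test with small error.

Several of the ideas have earlier sources. The positivity peculiar to progressions of length four was found by Bergelson, Host and Kra \cite{bhk} and used in \cite{montreal, gt-1a}. The passage to a regular subspace is an energy increment argument, as in \cite{green-reg}. The Fourier coefficients of the derivatives of $f$ were first exploited by Gowers \cite{gowers}. Their self-duality, Lemma \ref{P-lem}(ii), is known; see \cite{sam, gnw}, and \cite{bc} for the symplectic point of view. Multiplying a function by a random translate of itself, as we do in \S\ref{inverse-sec}, is a form of dependent random choice; compare \cite{gowers, km}. Lemma \ref{sym-lem} is a variant of the Blum--Luby--Rubinfeld test \cite{blr}, and takes the place of the symmetry argument of \cite{gt-u3, sam}. Quadratic components of a function occur as eigenvectors, of a different operator, in \cite{szegedy, cgs}. We have not seen Theorem \ref{positive}, or our proof of Proposition \ref{inverse}, elsewhere.

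\section{General notation}

All constants implied by $\ll$ and $O(\cdot)$ are absolute. If $F$ has characteristic $p$ then $F^n$ is isomorphic as a group to $\F_p^{n'}$ for some $n' \geq n$, so it is enough to prove Theorem \ref{main} for prime fields. From now on $G = \F_p^n$ with $p \geq 5$ prime. Sums and averages with no stated range are over $G$.

We write $x \cdot y$ for the dot product and $e(t) := e^{2\pi i t/p}$ for $t \in \F_p$. The inner product $\langle f,g\rangle$ and the norm $\|f\|_2$, on $G$ or on $G \times G$, are defined using averages. For $g : G \to \C$ put
\[ \widehat g(\xi) := \E_x g(x) e(-\xi \cdot x), \qquad \Delta_h g(x) := g(x+h)\overline{g(x)}. \]
Fourier inversion gives $\widehat{\Delta_h g}(\zeta) = \sum_\xi \widehat g(\xi+\zeta) \overline{\widehat g(\xi)} e((\xi+\zeta)\cdot h)$, and hence
\begin{align}
\E_x \Delta_h g(x) &= \sum_\xi |\widehat g(\xi)|^2 e(\xi \cdot h), \label{auto}\\
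\E_h |\widehat{\Delta_h g}(\zeta)|^2 &= \sum_\xi |\widehat g(\xi)|^2 |\widehat g(\xi+\zeta)|^2. \label{shift}
\end{align}
The Gowers norm on an affine subspace $W$ is given by
\[ \|f\|_{U^3(W)}^8 := \E_{x \in W} \E_{h_1,h_2,h_3 \in \dot W} \Delta_{h_1}\Delta_{h_2}\Delta_{h_3} f(x). \]
We identify $W$ with $\F_p^{\dim W}$ by an affine bijection whenever convenient. This changes neither the Gowers norm nor $\Lambda_W(f)$.

For a function $\Psi$ on $G \times G$ we write
\[ \int \Psi = \int \Psi(t)\,dt := \E_h \sum_\xi \Psi(h,\xi), \]
and we set $[(h,\xi),(k,\eta)] := \xi \cdot k - \eta \cdot h$. If $t \in G \times G$ and $\zeta \in G$ then $t + \zeta$ means $t + (0,\zeta)$.

\section{Regular functions}

For $f : G \to \C$ define
\[ P_f(h,\xi) := |\widehat{\Delta_h f}(\xi)|^2. \]

\begin{lemma}[Properties of $P_f$]\label{P-lem}
Suppose that $\|f\|_2 \leq 1$.
\begin{enumerate}
\item[(i)] We have $0 \leq P_f \leq 1$ and $\int P_f \leq 1$.
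\item[(ii)] For every $t \in G \times G$ we have $P_f(t) = \int P_f(s) e([s,t])\,ds$.
\item[(iii)] Let $M$ be a symmetric matrix, let $\ell \in G$, and put $g(x) := f(x) e(-\frac12 Mx \cdot x - \ell \cdot x)$. Then for every $\zeta \in G$,
\[ \E_h P_f(h, Mh+\zeta) = \sum_\xi |\widehat g(\xi)|^2 |\widehat g(\xi+\zeta)|^2. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Cauchy--Schwarz gives $P_f \leq \|f\|_2^4$ and Parseval gives $\int P_f = \|f\|_2^4$, whence (i). By \eqref{auto},
\[ \sum_\xi P_f(h,\xi) e(\xi \cdot k) = \E_x \Delta_k\Delta_h f(x) = \E_x \Delta_h\Delta_k f(x) = \sum_\eta P_f(k,\eta) e(\eta \cdot h), \]
and (ii) follows on taking Fourier coefficients in $h$. In (iii), $\Delta_h g(x)$ is equal to $\Delta_h f(x) e(-Mh \cdot x)$ times a constant of modulus one. Thus $P_f(h,Mh+\zeta) = P_g(h,\zeta)$, and \eqref{shift} applies.
\end{proof}

Now let $f : G \to [0,1]$. We measure how often two large Fourier coefficients of a derivative of $f$ differ by a given frequency $\zeta$ by the quantity
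\begin{equation}\label{R-def}
R_f(\zeta) := \int P_f(t) P_f(t+\zeta)\,dt = \E_{h,k} |\widehat{\Delta_k\Delta_h f}(\zeta)|^2.
\end{equation}
The second equality is \eqref{shift} with $g = \Delta_h f$. Note that $R_f(0) = \|f\|_{U^3(G)}^8$, and that $\sum_\zeta R_f(\zeta) \leq 1$ by Parseval.

\begin{definition}[Regularity]
Let $0 < \eps \leq 1$. A function $f : G \to [0,1]$ is \emph{$\eps$-regular} if $|\widehat f(\zeta)|^2 + R_f(\zeta) \leq \eps$ for every $\zeta \neq 0$.
\end{definition}

\noindent\textit{Remark.} There is no condition at $\zeta = 0$, so a regular function may have plenty of quadratic structure. An example, for large $n$, is $\frac12(1 + \operatorname{Re} e(x \cdot x))$.

\begin{lemma}[Finding a regular subspace]\label{reg-lem}
Let $f : G \to [0,1]$ have mean $\alpha$, and let $0 < \gamma, \eps \leq 1$. Then there is an affine subspace $W$ of codimension at most $3/(\gamma\eps)$ such that $\E_W f \geq \alpha - 2\gamma$ and $f|_W$ is $\eps$-regular.
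\end{lemma}

\begin{proof}
Define the energy $\mathcal{E}(W) := (\E_W f)^2 + \|f\|_{U^3(W)}^8$, which lies in $[0,2]$. We claim that if $\zeta \neq 0$ and $H := \{x : \zeta \cdot x = 0\}$ then
\begin{equation}\label{increment}
\E_x \mathcal{E}(x+H) \geq \mathcal{E}(G) + |\widehat f(\zeta)|^2 + R_f(\zeta).
\end{equation}
For linear subspaces $V_1,V_2,V_3$ let $U(V_1,V_2,V_3)$ be the average of $\Delta_{h_1}\Delta_{h_2}\Delta_{h_3} f(x)$ over $x \in G$ and $h_i \in V_i$. By \eqref{auto},
\[ U(V_1,V_2,V_3) = \E_{h_1 \in V_1, h_2 \in V_2} \sum_{\xi \in V_3^\perp} |\widehat{\Delta_{h_1}\Delta_{h_2} f}(\xi)|^2. \]
So shrinking $V_3$ cannot decrease $U$, and by symmetry the same holds for $V_1$ and $V_2$. Therefore
\[ \E_x \|f\|_{U^3(x+H)}^8 = U(H,H,H) \geq U(G,G,H) \geq R_f(0) + R_f(\zeta). \]
Also $\E_x (\E_{x+H} f)^2 = \sum_{\xi \in H^\perp} |\widehat f(\xi)|^2 \geq (\E_G f)^2 + |\widehat f(\zeta)|^2$ by \eqref{auto}. Adding gives \eqref{increment}.

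Now choose the affine subspace $W$ to maximise
\[ \E_W f + \gamma \mathcal{E}(W) - \gamma\eps \codim W. \]
The value at $G$ is at least $\alpha$, so $\E_W f \geq \alpha - 2\gamma$ and $\gamma\eps \codim W \leq 3$. If $f|_W$ were not $\eps$-regular then, by \eqref{increment} applied inside $W$, the average value over some partition of $W$ into parallel hyperplanes would exceed the value at $W$. This contradicts maximality.
\end{proof}

\section{The form $\Lambda$ and the operator $T_f$}

Let $f : G \to [0,1]$ and define $T_f$ by \eqref{T-def}. Reversing the progression $x, x+h, x+2h, x+3h$ shows that $T_f$ is a real symmetric operator. The following result is the core of the paper.

\begin{theorem}[Regularity implies almost positivity]\label{positive}
If $f : G \to [0,1]$ is $\eps$-regular then every eigenvalue of $T_f$ is at least $-O(\eps^{1/104})$.
\end{theorem}

The source of the positivity is the next calculation.

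\begin{lemma}[Action on quadratic phases]\label{phase-lem}
Let $f : G \to [0,1]$, let $q : G \to \F_p$ be a polynomial of degree at most two, and put $\chi := e(q)$ and $v := f\overline{\chi}^3$. If $|\widehat v(\xi) \widehat v(2\xi)| \leq \sigma$ for all $\xi \neq 0$, where $\sigma \geq 0$, then
\[ \big\| T_f \chi - |\widehat v(0)|^2 \chi \big\|_2^2 \leq \sigma. \]
\end{lemma}

\begin{proof}
Since $q(x+3h) = q(x) - 3q(x+h) + 3q(x+2h)$ and $f$ is real,
\[ T_f \chi(x) = \chi(x)\, \E_h v(x+h) \overline{v(x+2h)} = \chi(x) \sum_\xi \widehat v(2\xi) \overline{\widehat v(\xi)} e(\xi \cdot x). \]
The quantity to be bounded is thus $\sum_{\xi \neq 0} |\widehat v(\xi)\widehat v(2\xi)|^2$. This is at most $\sigma$, because $\sum_\xi |\widehat v(\xi)\widehat v(2\xi)| \leq \|v\|_2^2 \leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count} assuming Theorem \ref{positive}]
Apply Lemma \ref{reg-lem} with $\eps := \gamma^{104}$, and work on the resulting subspace $W$. There we write $f = \beta + f_0$, where $\beta := \E_W f \geq \alpha - 2\gamma$, and we let $T$ be the operator attached to $f|_W$. We have $\langle T1,1\rangle = \beta^2$, and Lemma \ref{phase-lem} with $q = 0$ gives $\|T1 - \beta^2\|_2^2 \leq \eps$. Since $f_0$ has mean zero and $\|f_0\|_2 \leq 1$, Theorem \ref{positive} yields
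\begin{align*}
\Lambda_W(f) &= \beta^2 \langle T1,1\rangle + 2\beta \langle T1 - \beta^2, f_0\rangle + \langle Tf_0,f_0\rangle \\
&\geq \beta^4 - 2\eps^{1/2} - O(\eps^{1/104}) \geq \alpha^4 - O(\gamma). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{count}]
Let $A \subseteq \F_p^n$ have density $\alpha > 0$ and contain no four-term progression with $h \neq 0$. Take $f = 1_A$, and let $\gamma$ be a small absolute constant times $\alpha^4$. We obtain $W$ of codimension $O(\alpha^{-420})$ with $\Lambda_W(1_A) \geq \alpha^4/2$. Only $h = 0$ contributes, so $\Lambda_W(1_A) \leq 1/|W|$. Hence $\dim W \leq |W| \leq 2\alpha^{-4}$, and so $n \ll \alpha^{-420}$.
\end{proof}

It remains to prove Theorem \ref{positive}.

\section{An inverse theorem for regular functions}\label{inverse-sec}

We need to know that if $f$ is regular then any weight correlating with $P_f$ is large on the graph of an affine map with symmetric linear part.

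\begin{proposition}[Inverse theorem]\label{inverse}
Let $f : G \to [0,1]$ be $\eps$-regular. Let $w : G \times G \to [0,1]$ satisfy $\int w \leq 1$ and $\int P_f w \geq \delta > 0$. Put $\kappa := 2\eps^{1/2}\delta^{-4}$, and assume that $\kappa \leq 2^{-11}\delta^4$. Then there are a symmetric matrix $M$ and a vector $\xi_0 \in G$ such that
\begin{equation}\label{on-graph}
\E_h w(h, Mh+\xi_0) \geq \delta^4/4
\end{equation}
and
\begin{equation}\label{off-graph}
\E_h P_f(h, Mh+\xi) \ll \kappa \qquad \text{for all } \xi \neq \xi_0.
\end{equation}
\end{proposition}

As motivation, suppose that $f$ is a combination of a few quadratic phases whose differences have high rank. Then $P_f$ is concentrated on a few linear graphs, and multiplying $P_f$ by a suitable translate of itself removes all but one of them. We will see that for any regular $f$ such a product is concentrated on the graph of some function $\phi$. The following lemma will show that $\phi$ has the required form. For a function $\Theta$ on $G \times G$ we write $\Theta^T(h,l) := \Theta(l,h)$.

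\begin{lemma}[Nearly symmetric phases]\label{sym-lem}
Let $\Theta(h,l) = a(h) e(\phi(h) \cdot l)$, where $\phi : G \to G$ and $|a(h)| = 1$ for all $h$. Suppose that $\|\Theta - \Theta^T\|_2 \leq \theta \leq 1/5$. Then there are a symmetric matrix $M$ and $\xi_0 \in G$ such that $\phi(h) = Mh + \xi_0$ for all but a proportion $4\theta^2$ of $h \in G$.
\end{lemma}

\begin{proof}
By a \emph{linear phase of frequency $\eta$} we mean a function $h \mapsto c\, e(\eta \cdot h)$ with $|c| = 1$. Two linear phases of different frequencies are at $L^2$ distance $\sqrt 2$, and $\sqrt 2 > 6\theta$.

Fix $k \in G$. The function
\[ g_k(h) := \Theta(h,l+k)\overline{\Theta(h,l)} = e(\phi(h) \cdot k) \]
does not depend on $l$, whereas $\psi_{k,l}(h) := \Theta(l+k,h)\overline{\Theta(l,h)}$ is a linear phase of frequency $\phi(l+k) - \phi(l)$. By hypothesis and the triangle inequality,
\begin{equation}\label{close}
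\E_l \|g_k - \psi_{k,l}\|_2^2 \leq 4\theta^2.
\end{equation}
In particular $g_k$ is within $2\theta$ of a linear phase $\psi_k$, of frequency $\eta(k)$ say. As $g_{k+k'} = g_k g_{k'}$, we have $\|\psi_{k+k'} - \psi_k\psi_{k'}\|_2 \leq 6\theta$. Hence $\eta$ is additive, and since the field is prime, $\eta(k) = Mk$ for some matrix $M$.

If $\phi(l+k) - \phi(l) \neq Mk$ then $\|g_k - \psi_{k,l}\|_2 \geq \sqrt2 - 2\theta \geq 1$. By \eqref{close} this happens for a proportion at most $4\theta^2$ of the pairs $(k,l)$. Fixing a suitable $l$ and putting $\xi_0 := \phi(l) - Ml$, we get $\phi(h) = Mh + \xi_0$ for all but a proportion $4\theta^2$ of $h$.

It follows that $g_k$ is within $4\theta$ of $h \mapsto e((Mh+\xi_0) \cdot k)$, a linear phase of frequency $M^T k$. This phase is then within $6\theta$ of $\psi_k$, so $M^T k = Mk$ for every $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
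Write $P := P_f$, and note that $\delta \leq 1$. For $z \in G \times G$ put
\[ \nu_z(t) := P(t) P(t-z), \qquad m(z) := \int \nu_z w, \]
and let
\[ d(z) := \E_h \Big( \sum_\xi \nu_z(h,\xi) - \max_\xi \nu_z(h,\xi) \Big) \]
be the mass of $\nu_z$ lying off the best graph.

\medskip\noindent\textit{Step 1: choosing the translate.} We find $z$ such that
\begin{equation}\label{good-z}
m(z) \geq \delta^4/2 \qquad \text{and} \qquad d(z) \leq \kappa\, m(z).
\end{equation}
Non-negative numbers $y_i$ with sum $S$ and maximum $S_0$ satisfy $(S-S_0)^2 \leq S^2 - SS_0 \leq \sum_{i \neq j} y_i y_j$. With Cauchy--Schwarz this gives $d(z)^2 \leq \sum_{\zeta \neq 0} \int \nu_z(t)\nu_z(t+\zeta)\,dt$. We integrate over $z$ and use \eqref{R-def} and regularity to obtain
\begin{equation}\label{d-small}
\int d(z)^2\,dz \leq \sum_{\zeta \neq 0} R_f(\zeta)^2 \leq \eps.
\end{equation}

Next let $\mu := Pw$, so that $\int \mu \leq 1$ and $\int \mu^2 \leq 1$, and put $\widetilde\mu(s) := \int \mu(t) e([s,t])\,dt$. Lemma \ref{P-lem}(ii) gives
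\[ \int \mu m = \iint \mu(z)\mu(t) P(t-z)\,dt\,dz = \int P |\widetilde\mu|^2 \qquad \text{and} \qquad \int P\widetilde\mu = \int P\mu. \]
Using Cauchy--Schwarz twice, with $\int P \leq 1$ and then $\int w \leq 1$, we deduce that
\[ \int \mu m \geq \Big| \int P \widetilde\mu \Big|^2 = \Big( \int P^2 w \Big)^2 \geq \Big( \int Pw \Big)^4 \geq \delta^4. \]
On the other hand $\int \mu d \leq \eps^{1/2} = \kappa\delta^4/2$ by \eqref{d-small}. Thus $\int \mu\,(m - d/\kappa) \geq \delta^4/2$. So $m(z) - d(z)/\kappa \geq \delta^4/2$ for some $z$, and \eqref{good-z} follows. Fix this $z = (k,\eta)$, and write simply $\nu$, $m$ and $d$.

\medskip\noindent\textit{Step 2: a symmetric kernel.} The function
\[ D(h,l) := \E_x f(x) f(x+h) f(x+l) f(x+h+l-k)\, e(\eta \cdot (x+h+l)) \]
is symmetric in $h$ and $l$. Substituting $y = x+l$ shows that its Fourier coefficients in $l$ are
\[ \widehat D(h,\xi) := \E_l D(h,l) e(-\xi \cdot l) = e(\eta \cdot h)\, \overline{\widehat{\Delta_h f}(\xi)}\; \widehat{\Delta_{h-k} f}(\xi - \eta), \]
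so that $|\widehat D|^2 = \nu$. Let $\phi(h)$ be a frequency maximising $\nu(h,\cdot)$, and write $\widehat D(h,\phi(h)) = a(h)b(h)$ with $|a(h)| = 1$ and $b(h) \geq 0$. Put $\Theta(h,l) := a(h) e(\phi(h) \cdot l)$. By Parseval,
\begin{equation}\label{approx}
\E_{h,l} |D(h,l) - b(h)\Theta(h,l)|^2 = d.
\end{equation}
Since $D$ is symmetric and $|\Theta| = 1$, it follows that
\[ \E_{h,l} |b(h) - b(l)|^2 \leq \E_{h,l} |b(h)\Theta(h,l) - b(l)\Theta(l,h)|^2 \leq 4d. \]
In other words $b$ has variance at most $2d$. Let $\rho$ be its mean. As $\E_h b(h)^2 = \int \nu - d \geq m - d$, we have $\rho^2 \geq m - 3d \geq m/2$, and so $d/\rho^2 \leq 2\kappa$. By \eqref{approx} and the variance bound, $\|D - \rho\Theta\|_2 \leq \sqrt d + \sqrt{2d} \leq \frac52\sqrt d$. Using the symmetry of $D$ again,
\[ \|\Theta - \Theta^T\|_2^2 \leq 25 d/\rho^2 \leq 50\kappa \leq 1/25. \]
Lemma \ref{sym-lem} now provides a symmetric $M$ and a vector $\xi_0$ such that $\phi(h) = Mh+\xi_0$ for all but a proportion $200\kappa$ of $h$.

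\medskip\noindent\textit{Step 3: conclusion.} Since $\nu, w \leq 1$, we have
\[ \delta^4/2 \leq m \leq d + \E_h w(h,\phi(h)) \leq 201\kappa + \E_h w(h,Mh+\xi_0), \]
which gives \eqref{on-graph}. By Chebyshev's inequality $b(h) \geq \rho/2$ for all but a proportion $8d/\rho^2 \leq 16\kappa$ of $h$. Thus, for all but a proportion $216\kappa$ of $h$,
\[ P(h,Mh+\xi_0) \geq \nu(h,Mh+\xi_0) = b(h)^2 \geq m/8 \geq \delta^4/16. \]
For $\xi \neq \xi_0$ we conclude that
\begin{align*}
\E_h P(h,Mh+\xi) &\leq 216\kappa + 16\delta^{-4}\, \E_h P(h,Mh+\xi_0) P(h,Mh+\xi) \\
&\leq 216\kappa + 16\delta^{-4} R_f(\xi - \xi_0) \ll \kappa,
\end{align*}
which is \eqref{off-graph}.
\end{proof}

\section{Ruling out negative eigenvalues}

\begin{proof}[Proof of Theorem \ref{positive}]
Suppose that $T_f u = -\lambda u$, where $\lambda > 0$ and $u$ is real with $\|u\|_2 = 1$. We must show that $\lambda \ll \eps^{1/104}$. Expanding the square,
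\begin{align*}
\lambda^2 = \|T_f u\|_2^2 &= \E_k \E_{x,h}\, \Delta_k f(x+h)\, \Delta_{2k} f(x+2h)\, \Delta_{3k} u(x+3h) \\
&= \E_k \sum_\xi \widehat{\Delta_k f}(\xi)\, \widehat{\Delta_{2k} f}(-2\xi)\, \widehat{\Delta_{3k} u}(\xi).
\end{align*}
Put $w(k,\xi) := P_u(3k,\xi)$. As $2$ and $3$ are invertible in $\F_p$, Lemma \ref{P-lem}(i) shows that $0 \leq w \leq 1$ and $\int w \leq 1$, and Cauchy--Schwarz gives
\[ \lambda^4 \leq \Big( \int P_f \Big) \Big( \int P_f w \Big) \leq \int P_f w. \]
Set $\delta := \lambda^4$, so that $\kappa = 2\eps^{1/2}\lambda^{-16}$. If $\kappa > 2^{-11}\delta^4$ then $\lambda \ll \eps^{1/64}$ and there is nothing more to prove. Otherwise let $M$ and $\xi_0$ be given by Proposition \ref{inverse}.

We first use \eqref{on-graph} to find a quadratic phase correlating with $u$. Let $g(x) := u(x) e(-\frac16 Mx \cdot x)$. By Lemma \ref{P-lem}(iii) and Parseval,
\[ \tfrac14\lambda^{16} \leq \E_h P_u(h, \tfrac13 Mh + \xi_0) = \sum_\xi |\widehat g(\xi)|^2 |\widehat g(\xi+\xi_0)|^2 \leq \max_\xi |\widehat g(\xi)|^2. \]
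So for some $\ell \in G$ the phase $\chi(x) := e(\frac16 Mx \cdot x + \ell \cdot x)$ satisfies $|\langle u,\chi\rangle| \geq \lambda^8/2$.

We then use \eqref{off-graph} to show that $\chi$ is nearly an eigenfunction. Let $v := f\overline{\chi}^3$. By Lemma \ref{P-lem}(iii),
\[ \sum_\xi |\widehat v(\xi)|^2 |\widehat v(\xi+\zeta)|^2 = \E_h P_f(h,Mh+\zeta) \ll \kappa \]
for all $\zeta \neq \xi_0$. The left-hand side is an even function of $\zeta$, and when $\zeta \neq 0$ at least one of $\pm\zeta$ differs from $\xi_0$. So the bound holds for every $\zeta \neq 0$. Keeping only the term $\xi = \zeta$ gives $|\widehat v(\zeta)\widehat v(2\zeta)| \ll \kappa^{1/2}$, and Lemma \ref{phase-lem} shows that $\|T_f\chi - |\widehat v(0)|^2\chi\|_2 \ll \kappa^{1/4}$.

Finally, $\langle u, T_f\chi\rangle = -\lambda\langle u,\chi\rangle$ because $T_f$ is symmetric. Therefore
\[ \tfrac12\lambda^9 \leq \big(\lambda + |\widehat v(0)|^2\big) |\langle u,\chi\rangle| = \big| \langle u, T_f\chi - |\widehat v(0)|^2\chi \rangle \big| \ll \kappa^{1/4} \ll \eps^{1/8}\lambda^{-4}. \]
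Thus $\lambda^{104} \ll \eps$. This proves Theorem \ref{positive}, and with it Theorems \ref{count} and \ref{main}.
\end{proof}

\end{document}
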